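# Symplectic manifolds that carry no nondegenerate integrable system

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a closed symplectic four-manifold carries an integrable system whose singular points are all nondegenerate, and one of them is hyperbolic, then its signature is at most zero. Hence no symplectic four-manifold of positive signature other than $\mathbb{CP}^2$ carries a nondegenerate integrable system. Neither does any compact complex ball quotient of complex dimension at least two. On $\mathbb{CP}^n$ with $n\ge2$, a hyperbolic singular point forces a degenerate one.

## 1. Introduction

An *integrable system* on a symplectic $2n$-manifold is a smooth map $F=(f_1,\dots,f_n)$ whose components Poisson commute and are independent almost everywhere. It is *nondegenerate* if all its singular points are nondegenerate in the sense of Williamson and Eliasson [BF]. For $n=1$ this means that $F$ is a Morse function.

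More generally, a *nondegenerate fibration* is a partition into compact *leaves* which, near each leaf, are the connected components of the fibres of a nondegenerate system. No genericity or "topological stability" (non-splitting) condition is imposed.

**Question.** Does every closed symplectic manifold carry a nondegenerate integrable system, or at least a nondegenerate fibration?

This is the existence part of Symington's question [S, §4.1]: "What symplectic four-manifolds admit Lagrangian fibrations with topologically stable non-degenerate singularities?"

### Previous results

- If arbitrary singularities are allowed, every symplectic manifold carries a smooth integrable system [F].
- Zung [Z1, Z2] described neighbourhoods of nondegenerate leaves and classified topologically stable fibrations by characteristic classes.
- Leung and Symington [LS] classified the closed four-manifolds with a nondegenerate fibration *without hyperbolic points*. The only one of positive signature is $\mathbb{CP}^2$.
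- Oshemkov [O] related the singular set of a nondegenerate system on a four-manifold to the Chern classes. To my recollection he also treated $\mathbb{CP}^2$, so I claim no novelty for that manifold or for Lemmas 4 and 5.
- There are obstructions to a focus–focus leaf of prescribed complexity [Sm], and to a nondegenerate system extending a prescribed circle action [HP].

I know of no earlier example of a closed symplectic manifold without a nondegenerate system.

### New results

Throughout, $(M^{2n},\omega)$ is closed, connected and oriented by $\omega^n$. Cohomology has real coefficients. A point is *hyperbolic* if its normal form has a hyperbolic block.

**Theorem 1.** If $M^4$ carries a nondegenerate fibration with a hyperbolic point, then $\sigma(M)\le0$.

**Corollary 2.** If $\sigma(M^4)>0$ and $M$ is not diffeomorphic to $\mathbb{CP}^2$, then $M$ carries no nondegenerate fibration. The signatures of closed connected four-manifolds with a nondegenerate integrable system are exactly the integers $\le1$.

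This applies, for example, to the simply connected algebraic surfaces of positive signature in [MT].

**Theorem 3.** Let $n\ge2$.

1. If $c_1(M)=-a[\omega]$ and $p_1(M)=b[\omega]^2$ with $a,b>0$, then $M$ carries no nondegenerate fibration. This holds for every compact smooth quotient of the complex $n$-ball with its Kähler form.
2. If $b_2(M)=1$ and $\int_Mp_1\,\omega^{n-2}>0$, then no nondegenerate fibration on $M$ has a hyperbolic point. This holds for $\mathbb{CP}^n$, and for smooth hypersurfaces of degree $d$ in $\mathbb{CP}^{n+1}$ with $n\ge3$ and $d^2<n+2$.

So the answer to the Question is negative in every dimension $2n\ge4$. I do not classify the four-manifolds of nonpositive signature that carry such fibrations.

### Method

A related argument appears in Kozlov's analysis of the Kovalevskaya system on $so(4)$ [K]. He uses compactness of the phase space to recover the Liouville foliation from the types of the rank-zero points, carrying this information along arcs of the bifurcation diagram by continuity.

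One step of our proof treats an unknown system in a similar spirit. We start at the centre–saddle points, follow the hyperbolic arcs by compactness and continuity (§5), and control what happens when they reach saddle–saddle points (§3). This bounds the normal Euler number of the elliptic surface, and hence the signature. Section 4 adapts the Gauss–Bonnet argument of [LS], using the estimate behind the Milnor–Wood inequality.

## 2. Preliminaries

We use three standard facts.

**(F1) Normal form** [E, MZ]. Near each point there are Darboux coordinates in which $F$ has the same leaves as a map $q=(q_1,\dots,q_n)$ made of blocks. The blocks are regular ($y_i$), elliptic ($x_i^2+y_i^2$), hyperbolic ($x_iy_i$), or focus–focus. The differential of a function commuting with $F$ is a smooth combination of the $dq_i$. Any $n$ such functions with invertible coefficient matrix form a nondegenerate system with the same leaves.

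The pairs (point, hyperbolic block at that point) therefore form a closed symplectic manifold $H$. It is immersed in $M$ with codimension two and normal crossings. Each normal plane contains a distinguished pair of lines, so the real Euler class of the normal bundle vanishes. Elliptic blocks similarly define an immersed symplectic manifold $E$.

**(F2) Leaves** [Z1, §3 and Theorem 6.1]. A leaf is a finite union of orbits of the $\mathbb R^n$-action. It is a deformation retract of a saturated neighbourhood, on which $\omega$ is exact. For $n=2$, a leaf containing a hyperbolic point is of one of three kinds:

- an *h-leaf*, whose singular orbits are hyperbolic circles and possibly focus–focus points;
- an *eh-leaf*, which is a graph in $E$ whose vertices are centre–saddle points;
- an *hh-leaf*, whose orbits are planes, hyperbolic lines and saddle–saddle points.

Near an h-leaf or eh-leaf there is an effective Hamiltonian circle action preserving the leaves, unique up to sign. We write $I$ for its moment map. Its fixed set consists of the focus–focus points in the first case and the points of $E$ in the second.

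**(F3) Affine structure** [LS, S]. Let $n=2$ and let $B$ be the leaf space. We identify saturated subsets of $M$ with subsets of $B$. Away from leaves with hyperbolic points, $B$ is an integral affine surface with boundary and *nodes*, which are the focus–focus leaves. At a regular torus $T$, tangent vectors to $B$ are classes in $H^1(T)$ and covectors are classes in $H_1(T)$.

Given an orientation, let $\det$ be the integral area form. Counterclockwise parallel transport around a node with $j$ focus–focus points is $T_\delta^{\,j}$, where
$$T_\delta(x)=x+\det(x,\delta)\,\delta$$
and $\delta$ is primitive integral. The form $\det(\cdot,\delta)$ extends over the node as the nonzero differential of an action function.

**Lemma 4.** In every dimension, $c_1(M)$ is Poincaré dual to $[E]-[H]$.

*Proof.* Choose a compatible almost complex structure. Off the singular set, $X_{f_1}\wedge\dots\wedge X_{f_n}$ is a nonzero section of $\Lambda^n_{\mathbb C}TM$, well defined up to a real factor. So its square trivializes the square of this line bundle there. By (F1) the section winds $+1$ times around $E$ and $-1$ times around $H$, these being the indices of a centre and a saddle. All other singular points have codimension at least four. ∎

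**Lemma 5.** Let $n=2$. If $N$ is the number of focus–focus points and $e(E)$ is the normal Euler number of $E$, then
$$3\sigma(M)=e(E)-2N.$$

*Proof.* Let $n_{ee},n_{eh},n_{hh}$ count the other rank-zero points. Using cutoffs, choose a finite-dimensional space of leafwise constant functions that contains a defining system near every point. Take $f,g$ generic in this space.

For a compatible almost complex structure $\mathcal J$, the field $X_f+\mathcal JX_g$ vanishes only where $X_f=X_g=0$. Orbits of dimension $j>0$ come in $j$-parameter families, and vanishing on one of them imposes $2j$ conditions. So the only zeros are the rank-zero points. Scaling $g$ to zero shows that the index there is that of $X_f$. Thus
$$\chi(M)=n_{ee}-n_{eh}+n_{hh}+N.$$
The same argument on $E$ and $H$ gives $\chi(E)=2n_{ee}-n_{eh}$ and $\chi(H)=n_{eh}-2n_{hh}$. By Lemma 4, $c_1^2=\chi(E)+e(E)-\chi(H)$. Now use $3\sigma=c_1^2-2\chi$. ∎

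### Reductions

Until §7, let $n=2$ and $H\ne\emptyset$. We must prove $e(E)\le2N$. We may assume the following.

*There are no centre–centre points.* A nodal trade [LS, §4.1] replaces each by a focus–focus point. It changes the fibration only nearby and does not change $M$.

*No h-leaf contains a focus–focus point.* Near such a leaf, take a defining system $(I,h)$, with $h$ a generic combination of $f_1,f_2$. Replace $h$ by $h+\varepsilon\phi$, where $\phi$ is circle-invariant, supported near the focus–focus points, and equal to $1$ close to them. For small $\varepsilon\neq0$ this creates no singular points and moves the focus–focus points off the hyperbolic leaves.

*The local defining systems are coherently oriented.* This holds on a cover of degree at most two, and signature is multiplicative under covers. The regular part of $B$ is now oriented.

## 3. The structure of the leaf space

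### 3.1. Boxes

A *box* is a saturated set $V$ with a proper nondegenerate defining system
$$(I,t):V\to J\times[-1,1],$$
where $J$ is an open interval. We require that $I$ generate an effective circle action without fixed points, and that all singular orbits be hyperbolic circles in $\{|t|<1\}$.

By (F1) and (F2), taking for $t$ a rescaled generic combination of $f_1,f_2$, we get boxes of two kinds.

- **(a)** Every h-leaf has a box as a neighbourhood.
- **(b)** Every eh-leaf has a neighbourhood in which $E=\{I=0\}$ and $\{I>0\}$ is a box.

In a box, $I$ is a proper submersion. So $t$ is a family of Morse–Bott functions on a fixed compact three-manifold, and its critical values are finitely many smooth functions of $I$.

At each level of $I$, the regular tori form a bounded number of maximal bands. A band persists at nearby levels and its ends vary continuously. Indeed, compact sub-bands persist, and an adjacent critical circle stays joined to the band by a gradient line.

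Hence each component of the regular part of the interior of a box, which we call a *region*, has the form
$$\{I\in J',\ g_-(I)<t<g_+(I)\}.$$
Each $g_\pm$ is either the constant $\pm1$ or a continuous selection of the critical values. At an end of $J'$ interior to $J$, we have $g_+-g_-\to0$.

### 3.2. Saddle–saddle leaves

Let $L$ be an hh-leaf. Write a defining system near $L$ as $F:U\to\mathfrak g^*$, with $\mathfrak g=\mathbb R^2$ and $F^{-1}(0)=L$. Put $f_\xi=\langle F,\xi\rangle$ and $X_\xi=X_{f_\xi}$. We shrink the saturated neighbourhood $U$ as needed.

On a branch of $H$ with normal block $q_1$, write $df_\xi=\kappa_1(\xi)\,dq_1+\kappa_2(\xi)\,dq_2$. The line $\ker\kappa_2\subset\mathfrak g$ depends continuously on the point of $H$ and is constant along orbits. So it is constant on each component of the graph $K\subset H$ lying over $L$.

For each of the finitely many resulting lines $\ell$, let $K_\ell$ be the corresponding part of $K$, and let $H_\ell$ be a small neighbourhood of $K_\ell$ in $H$. The two branches at a saddle–saddle point have different lines, so $H_\ell$ is embedded. Its image under $F$ consists of finitely many $C^1$ arcs from $0$, tangent there to $\ell^\perp$.

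We construct a closed one-form for each $\ell$. Fix a generator $\xi$ of $\ell$. The field $X_\xi$ vanishes on $K_\ell$ and is hyperbolic in the normal direction. Take a tubular neighbourhood of $H_\ell$ with fibres tangent to the symplectic normal planes. Let $x,y$ be the unstable and stable components, and set
$$\psi=|x|^2-|y|^2.$$
Every $X_\zeta$ is tangent to $H_\ell$, so $X_\zeta\psi$ vanishes to second order on $H_\ell$. For $\zeta=\xi$ its normal Hessian along $K_\ell$ is positive definite. Hence there are a compact neighbourhood $P$ of $K_\ell$ in $M$ and an open cone $\Xi\ni\xi$ such that
$$X_\zeta\psi>0\quad\text{on }P\setminus H_\ell\quad\text{for all }\zeta\in\Xi .$$

By the normal form, for small $P$ the function $\psi$ vanishes on $L\cap P$ only along $K_\ell$. After shrinking $U$, we therefore have $|\psi|>\varepsilon$ on $U\cap\partial P$ for some $\varepsilon>0$. Choose a smooth function $\phi\geq0$ that is positive exactly on $(-\varepsilon,\varepsilon)$. Then
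$$\theta_\xi=\phi(\psi)\,d\psi,$$
extended by zero outside $P$, is a closed one-form on $U$. Put $\theta_{-\xi}=-\theta_\xi$.

The classes of $\theta_\xi$ on regular tori form a parallel vector field $w_\xi$ on the regular part of the leaf space of $U$. Through $dF$ we regard $w_\xi$ as $\mathfrak g^*$-valued.

**Lemma 6.** Let $R$ be a component of this regular part.

1. Either $w_\xi=0$ on $R$, or $\langle w_\xi,\zeta\rangle>0$ on $R$ for all $\zeta\in\Xi$. The second case holds if the tori of $R$ accumulate at a point of $H_\ell$.
2. If $w_\xi\ne0$ on $R$, then for one choice of sign, $\pm f_\xi\ge-o(|F|)$ on $R$.
3. Let $O\subset H_\ell$ be a hyperbolic circle near $L$, on an arc tangent to the ray $\mathbb R_+\eta$. Let $v$ be the class of a generic orbit of the circle action near $O$, oriented so that $I$ increases away from $L$. For the generators $\xi'$ of the various lines, $\int_v\theta_{\xi'}$ is zero if $\xi'\in\ell$ and nonnegative if $\langle\eta,\xi'\rangle>0$. It is nonzero for some $\xi'$.

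*Proof.* (1) The number $\langle w_\xi,\zeta\rangle$ is the average of $\theta_\xi(X_\zeta)\ge0$ over the torus. It is positive if the torus meets $P\cap\{|\psi|<\varepsilon\}$. Otherwise $\theta_\xi$ vanishes on the torus.

(2) Following $X_\xi$ forwards or backwards shows that the tori of $R$ meet $\Sigma=P\cap\{\psi=0\}$, and they do so transversally. At points of $K_\ell$ the normal quadratic part of $f_\xi$ is $\mu xy$ with $\mu\ne0$. Its sign splits $\Sigma\setminus H_\ell$ into two parts $\Sigma^\pm$. Over $R$ each part projects properly and submersively. So one of them, say $\Sigma^+$, meets every torus of $R$.

Consider a point of $\Sigma^+$ over $z\in H_\ell$, with $|x|=|y|=r$. Since $dF$ vanishes on the symplectic normal planes, as $F\to0$ we have
$$f_\xi=f_\xi(z)+(|\mu|+o(1))r^2,\qquad F=F(z)+O(r^2),\qquad f_\xi(z)=o(|F(z)|).$$
Thus $f_\xi\ge-o(|F|)$.

(3) The form $\theta_\xi$ vanishes on $H_\ell$. If $\langle\eta,\xi'\rangle>0$, then $X_{\xi'}$ is a positive multiple of $X_I$ on $O$, and $\theta_{\xi'}(X_{\xi'})\ge0$. Finally, $O$ passes close to a vertex of $K_\ell$. For the line of the other branch at that vertex, the inequality is strict somewhere on $O$. ∎

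**Lemma 7.** The singular points near $L$ but not on $L$ lie in finitely many boxes of the following kind.

- **(c)** The interval is $J=(0,\delta)$, and $I\to0$ precisely on approach to $L$.

*Proof.* Enclose the rays of the lines $\ell^\perp$ in thin closed cones that meet only at $0$. Near $0$, all nonzero critical values lie in their interiors. By Lemma 6(1), we can make the cones around $\ell^\perp$ so thin that every nonzero $w_\xi$ is uniformly transverse to all directions in them.

There are finitely many components of the preimages of the punctured cones near $L$, because a radial linear coordinate is a proper submersion on each preimage. Let $V$ be a component containing singular points.

Every regular component of $V$ accumulates on $H_\ell$, so $w_\xi\ne0$ on it. By Lemma 6(3), near each h-leaf of $V$ the covector $dI$ annihilates $w_\xi$. Take the primitive integral covector that annihilates $w_\xi$ and is positive on the radial direction. By uniform transversality and (F1), this choice of sign is continuous across the h-leaves. It defines a circle action on all of $V$.

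Write $\omega=d\lambda$ on $U$. The integral of $\lambda$ over orbits gives a moment map. It has the same limit at $L$ along every hyperbolic family in $V$, namely the period of $\lambda$ on the orbit class in $H_1(L)$. Subtract this limit to get $I$. Then $I$ increases from $0$ along each family.

The level curves of $I$ cross the cone transversally, uniformly so. They join every point of $V$ to an h-leaf with comparable $|F|$. Hence $I>0$, and $I\to0$ precisely at $L$. With $t$ the rescaled polar angle, (F1) shows that $\{I<\delta\}$ is a box. ∎

### 3.3. Chambers

A *chamber* is a component of the complement in $B$ of the h-, eh- and hh-leaves. We complete it by adding the graphs $g_\pm$ of critical values and their endpoints. Its boundary consists of the following pieces.

- *Sides* are maximal arcs or circles made of these graphs. Their points are h-leaves.
- *Elliptic edges* end at eh-leaves. There may also be closed *elliptic circles*.
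- *Cusps* are points where the two sides of one region of a box meet. This includes meetings at $I=0$ in boxes (b) and (c).
- *Corners* are sectors of positive angle at hh-leaves.

For the last item, note that $F$ is a torus bundle over each sector between the cones. A component of this bundle extends in both angular directions until it meets a side. Its tori accumulate at a saddle–saddle point, so by Lemma 6(1,2) it does meet sides, and its angle is at most $\pi$.

A *U-turn* is a cusp or an elliptic edge.

Cover the h-leaves by finitely many boxes, each contained in a slightly longer one. A *lens* is a chamber consisting of one region of one of these longer boxes, with cusps at both ends. A region that meets the shorter box and is not a lens crosses one of two fixed levels, so there are finitely many such regions. Thus **all but finitely many chambers are lenses, and every chamber is a compact surface with finitely many sides.**

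Orient the boundary so that the chamber is on the left. On a side let $v=dI$, with the sign that makes $I$ increase. The *length* of a side is the total increase of $I$. Define $u$ by
$$v=\det(\cdot,u).$$
Then $u$ is a primitive integral parallel field near the side, and it points into the chamber.

Near an hh-leaf, define on one-cycles the symmetric form
$$G(v,v')=\sum_\ell\int_v\theta_\xi\int_{v'}\theta_\xi .$$

**Lemma 8.** Let $(v_0,u_0)$ and $(v_1,u_1)$ belong to the incoming and outgoing sides of a corner. Then
$$G(v_i,v_i)>0,\qquad G(v_0,v_1)\le0,$$
and the counterclockwise angle from $u_0$ to $u_1$ lies in $(0,\pi]$.

*Proof.* Lemma 6(3) applies to $-v_0$ and $v_1$, and gives $G(v_i,v_i)>0$.

If $w_\xi\ne0$ on the corner, Lemma 6(2) lets us choose the sign of $\xi$ so that $\xi\ge0$ on both bounding rays. Then $\theta_\xi$ has nonnegative periods on $-v_0$ and $v_1$. Thus $G(v_0,v_1)\le0$. In particular $u_0\ne u_1$.

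Now take $\xi$ vanishing on the outgoing ray and nonnegative on the sector. By Lemma 6(1,3), $w_\xi$ is nonzero, is annihilated by $v_1$, and points into the chamber along the outgoing side. So it is a positive multiple of $u_1$. Lemma 6(3) for the incoming side gives $\det(u_0,u_1)=-v_0(u_1)\ge0$. ∎

## 4. A Gauss–Bonnet inequality

The universal cover of $SL_2(\mathbb R)$ acts on the line of angles by increasing maps that commute with $x\mapsto x+\pi$. For any such map $h$, the displacement $h(x)-x$ has oscillation less than $\pi$. Consequently a commutator has displacement greater than $-2\pi$ everywhere.

Lift $T_\delta$ so that it has fixed points. Then $T_\delta(x)\ge x$, with equality exactly in the directions $\pm\delta$. So **a product of such lifts fixes an angle only if every factor does.**

Let $C$ be a chamber with genus $g$, with $\beta$ boundary components, $k$ U-turns and $N_C$ focus–focus points. A trivialization of $TC$ lifts parallel transport to the universal cover. By (F3), the lift around a node has fixed points. The surface group relation gives
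$$h_1\cdots h_\beta=(\text{a product of }g\text{ commutators})\cdot A. \tag{1}$$
Here the $h_j$ are the boundary holonomies, and $A$ is a product of $N_C$ lifts $T_\delta$.

Push the $j$-th boundary component slightly into $C$. Do this so that it stays transverse to $u$ along the sides and turns left at cusps and corners. Along this curve take the field $u$, turning it counterclockwise by $\pi$ at U-turns and by the angle of Lemma 8 at corners.

This field is homotopic to the inward normal. At an elliptic edge that is clear. At a cusp or corner, $u$ points to the left of each of the two arcs. The rotation giving the homotopy class of the normal therefore lies in $(-\pi,2\pi)$, and so it is the one in $(0,\pi]$. On an elliptic circle, use the parallel tangent field instead.

Let $r_j$ be the winding number of the field. By Poincaré–Hopf, $\sum r_j=\chi(C)$. Let $x_j$ be its initial angle, and let $x_j'$ be the result of making all the turns after transporting them back to the base point. If the component has $k_j$ U-turns, then
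$$h_j(x_j')=x_j+2\pi r_j,\qquad x_j'\ge x_j+\pi k_j. \tag{2}$$
The inequality is strict if the component has a corner.

**Lemma 9.** A chamber is either a disc with at most two U-turns or an annulus with none. A disc with two U-turns has no corners, and its two sides have equal length.

*Proof.* By (2), the displacement of $h_j$ is at most $2\pi r_j-\pi k_j$ at $x_j'$. Everywhere else it is less than this number plus $\pi$. Evaluate (1) at $x'_\beta$:
$$-2\pi g\le2\pi(2-2g-\beta)-\pi k+(\beta-1)\pi .$$
So $k+2g+\beta\le3$, with strict inequality unless $C$ is a disc. This proves the first claim.

For a disc with $k=2$, (2) forces that there are no corners and that $A$ fixes the direction $u$. Then every $\delta$ is parallel to $u$. By (F3), $dI=\det(\cdot,u)$ extends to a closed form on the disc. Its primitive is constant on each U-turn, so the two sides have equal length. ∎

## 5. Continuation from the centre–saddle leaves

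Let $\Gamma\subset B$ be the set of h-leaves and eh-leaves. Locally it is a finite union of arcs through the given point.

A *monotone path* is a path in $\Gamma$ whose interior points are h-leaves and which is parametrized by a continuous branch of $I$. A *directed leaf* is an h-leaf with a choice of sign of $dI$. It is *reached at time $\tau$* if it ends a monotone path of length $\tau$ that starts at an eh-leaf.

**Lemma 10.** If $p$ is reached at time $\tau$, then every maximal backward monotone path from $p$ has length $\tau$ and ends at an eh-leaf.

*Proof.* The claim is clear if $p$ lies in a box (b) and is directed away from $E$. A leaf in a box (c) directed away from the hh-leaf is never reached. By compactness there is $\epsilon>0$ such that every other directed leaf $p$ lies in a box whose interval contains $[I(p)-\epsilon,I(p)]$, with the sign of $I$ given by the direction.

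We use induction on $\lceil\tau/\epsilon\rceil$. Let $p$ lie in such a box, so that $\tau>\epsilon$. Put $s=I(p)-\epsilon$. Let $p_0$ be the point at level $s$ of the path reaching $p$. Let $p_1$ be the point at level $s$ of any backward path from $p$. It suffices to show that $p_1$ is reached at time $\tau-\epsilon$.

Cut the box over $[s,I(p)]$ along the middle tori of the regions that persist over this whole interval. The result is still a product over the interval. So $p_0$ and $p_1$ lie in the same component of its level $s$. They are therefore joined at level $s$ by a chain of bands that do not persist. Each of these bands ends in a cusp ahead.

Consider one such band, and suppose that one of its two boundary leaves is reached at time $\tau-\epsilon$. Follow the side through that leaf backwards. By the induction hypothesis the side can neither continue indefinitely nor tend to an hh-leaf. So it ends at a U-turn, after a length $r\le\tau-\epsilon$. The endpoint is an eh-leaf if $r=\tau-\epsilon$. Otherwise it is an h-leaf reached at time $\tau-\epsilon-r$.

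This side has U-turns at both ends. By Lemma 9, either the chamber has exactly two sides, of equal length, or this is its only side. In both cases the other boundary of the band, followed backwards, reaches the same U-turn after the same length $r$. Both ends of an elliptic edge are eh-leaves, and both sides of a cusp leave it in the same direction of $I$. So the other boundary leaf of the band is also reached at time $\tau-\epsilon$.

Moving along the chain from $p_0$ to $p_1$ completes the induction. ∎

Let $Z$ consist of all eh-leaves and all h-leaves that are reached in some direction. It is closed under forward continuation by definition, and under backward continuation by Lemma 10. So $Z$ is open and closed in $\Gamma$.

By Lemma 10, a side in $Z$ ends at a U-turn that is not at an hh-leaf. The other side at that U-turn then lies in $Z$ too. With Lemma 9 we obtain the following.

**Corollary 11.** A chamber with a side in $Z$ is a disc with one or two U-turns. Its sides in $Z$ are exactly those adjacent to a U-turn.

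## 6. The normal Euler number of $E$

### 6.1. Localization to chambers

Let $E_0$ be the union of the components of $E$ that contain an eh-leaf.

Consider the finitely many chambers $C$ that have a side in $Z$ and are not lenses. In each, draw a smooth curve $\gamma_C$ close to the U-turns and their adjacent sides, oriented like $\partial C$. If $C$ has no corners, this curve is closed. Otherwise it is an open arc, and we let its ends tend to hh-leaves inside boxes (c).

Let $W\subset M$ be the union of $Z$, the lenses with sides in $Z$, and the collars between the curves $\gamma_C$ and the boundary pieces that they follow. By Corollary 11, $W$ is a neighbourhood of $Z\cup E_0$. It is closed in the complement of the hh-leaves, and its boundary lies over the curves $\gamma_C$. It carries a circle action, defined up to sign, whose fixed set is $E_0$.

Choose a connection form $\alpha$ on $W\setminus E_0$, with the same sign ambiguity and with integral $1$ over generic orbits. Near the hh-leaves, take $\alpha$ to be the average under the action of
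$$\frac1{G(v,v)}\sum_\ell\Big(\int_v\theta_\xi\Big)\theta_\xi, \tag{3}$$
where $v$ is the orbit class. This form is closed. So the well-defined form $\alpha\wedge d\alpha$ vanishes near the hh-leaves.

The form $\alpha\wedge d\alpha$ is closed, because $d\alpha$ is pulled back from a three-dimensional quotient. Its integral over the boundary of an invariant tubular neighbourhood of $E_0$ is $-e(E_0)$. By Stokes' theorem,
$$e(E_0)=-\int_{\partial W}\alpha\wedge d\alpha .$$

Over $\gamma_C$, changing the connection changes $\alpha\wedge d\alpha$ by an exact form. The integral is unchanged provided the connection stays closed near any ends and keeps its classes on the tori there. We may therefore compute it with $\alpha=a_1d\varphi_1+a_2d\varphi_2$, where the $\varphi_i\in\mathbb R/\mathbb Z$ are angle coordinates. Here $a$ is a vector field along $\gamma_C$ with $dI(a)=1$. Since $W$ lies to the right of $\gamma_C$, the orientation $dI_1\,d\varphi_1\,dI_2\,d\varphi_2$ gives
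$$e(E_0)=\sum_Ce_C,\qquad e_C=\int_{\gamma_C}\det(a,da). \tag{4}$$

### 6.2. The chamber inequality

**Lemma 12.** $e_C\le2N_C$.

*Proof.* Fix a U-turn of $C$. We may take $a$ parallel outside a neighbourhood of it. There, choose positively oriented integral affine coordinates $(x,y)$, with $y=I$ increasing into $C$. Write $a=(p,1)$, with values $a_{\rm in}$ and $a_{\rm out}$ on the two sides. Then
$$e_C=p_{\rm in}-p_{\rm out}=\det(a_{\rm in},a_{\rm out}).$$

Number the sides $0,\dots,m$, starting with the outgoing one. Transport their vectors $u_i$ back along $\partial C$ to side $0$. Put $b=-a_{\rm out}$, and let $c$ be the vector $-a_{\rm in}$ transported back in the same way. Then
$$\det(u_0,b)=\det(c,u_m)=1,\qquad e_C=\det(Ac,b).$$

In inequalities, we identify vectors with their lifted angles. Equations (1) and (2) say that
$$u_0<u_1<\dots<u_m,\qquad Au_m=u_0+\pi .$$
In particular $u_m\le u_0+\pi$.

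Suppose that $C$ has corners. At the first corner, (3) and Lemma 8 give
$$\det(a_{\rm out},u_1)=\frac{G(v_0,v_1)}{G(v_0,v_0)}\le0.$$
At the last corner they give $\det(c,u_{m-1})\le0$. Thus
$$u_0<b\le u_1,\qquad u_{m-1}\le c<u_m. \tag{5}$$

*Case 1: $u_m=u_0+\pi$.* Then $A$ fixes $u_m$, so $A=T_{u_0}^{N_C}$ and $Ac=c-N_Cu_0$. If $m\ge2$, then $b\le c$ by (5). If $m=1$, then $b=c$. At a corner this follows from (3), because $v_1=-v_0$. At a second U-turn it follows from our choice of $a$. Therefore
$$e_C=\det(c,b)-N_C\le0 .$$

*Case 2: $u_0<u_m<u_0+\pi$.* Now $C$ has corners and $N_C\ge1$. Put $d=\det(u_0,u_m)$, a positive integer. By (5), as vectors,
$$b=\frac{u_m}{d}+su_0,\qquad c=\frac{u_0}{d}+s'u_m,\qquad s,s'\ge0 .$$
Since $Au_m=-u_0$ and $\det A=1$, we have $Au_0=(\operatorname{tr}A)u_0+u_m$. Hence
$$e_C=\frac{\operatorname{tr}A}{d}-s-s'.$$

The displacement of $A$ is less than $\pi$ at $u_m$, so it lies in $[0,2\pi)$ everywhere. If $\operatorname{tr}A>2$, then $A$ has an eigenvector with a positive eigenvalue different from $1$, and the displacement there must be zero. Every factor $T_\delta$ would then fix that vector, which is a contradiction. So $e_C\le2\le2N_C$.

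*Case 3: $m=0$.* Now $c=-b$ and $Au_0=u_0+\pi$. So $A$ is the shift by $\pi$ composed with $T_{u_0}^{\,j}$ for some integer $j$, and $e_C=\det(b,Ab)=-j$.

The preimage of $SL_2(\mathbb Z)$ in the universal cover is the braid group on three strands. Its abelianization sends each $T_\delta$ to $1$ and the shift by $\pi$ to $6$. Hence $N_C=6+j$. A single transvection reverses no nonzero vector, so $N_C\ge2$. Therefore
$$e_C=6-N_C\le2N_C.\qquad∎$$

### 6.3. The remaining components

**Lemma 13.** Every component of $E\setminus E_0$ has normal Euler number $e\le0$.

*Proof.* The component is a torus lying over an elliptic circle of a chamber $C$. Since $M$ is connected and $H\ne\emptyset$, the chamber also has a side. By Lemma 9 it is an annulus without U-turns. Number the elliptic boundary first, and let $\delta$ be its primitive tangent vector.

Apply the computation behind (4) to a collar of this circle, with $\delta=(1,0)$. It shows that the holonomy sends $(p,1)$ to $(p+e,1)$. So $h_1=T_\delta^{-e}+2\pi r_1$. Since $r_1+r_2=0$, equation (1) gives
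$$h_2-2\pi r_2=T_\delta^{\,e}A .$$

Suppose $e>0$. The right side has nonnegative displacement. By (2), the second boundary then has no corners, and its vector $u$ is fixed by $T_\delta$ and by every factor of $A$.

So $\det(\cdot,u)$ extends to a closed form on the annulus. It vanishes along the elliptic boundary, because $u$ is parallel to $\delta$. It has positive integral over the other boundary. This contradicts Stokes' theorem. ∎

## 7. Proofs of the main results

**Proof of Theorem 1.** By (4) and Lemmas 12 and 13,
$$e(E)\le\sum_Ce_C\le2N.$$
Lemma 5 gives $\sigma(M)\le0$. ∎

**Proof of Corollary 2.** By Theorem 1, a nondegenerate fibration on a manifold of positive signature has no hyperbolic points. It is therefore almost toric. By [LS], the manifold is rational, a possibly blown-up ruled surface over a torus, a K3 or Enriques surface, or a torus bundle over a torus or Klein bottle. Among these only $\mathbb{CP}^2$ has positive signature.

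The toric system on $\mathbb{CP}^2$ realizes signature $1$. A product of Morse functions on two closed surfaces realizes signature $0$. Small toric blow-ups of such a product at centre–centre points realize every negative value. If one of the Morse functions has a saddle, these examples also show that Theorem 1 is sharp. ∎

**Proof of Theorem 3.** First, $H$ inherits a nondegenerate fibration. Fix a leaf $L$ and a defining system $F$. By (F1), at any given point of $H$ over $L$, a generic set of $n-1$ linear combinations of the $f_i$ restricts to a nondegenerate system on $H$. There are finitely many orbits over $L$, so one choice works at all these points, and hence nearby. Its leaves are the components of the preimages of the leaves of $M$.

The normal bundle of $H$ has zero real Euler class. So $c_1(H)$ and $p_1(H)$ are the pullbacks of $c_1(M)$ and $p_1(M)$.

(1) Suppose $M$ carries a nondegenerate fibration. If $H$ were empty, Lemma 4 would give $\int_Mc_1\omega^{n-1}=\int_E\omega^{n-1}\ge0$, contrary to the hypothesis. So $H\ne\emptyset$.

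For $n=2$ this contradicts Theorem 1, because $3\sigma(M)=b\int_M\omega^2>0$. For $n>2$, a component of $H$ satisfies the same hypotheses in dimension $2n-2$, and we conclude by induction.

Compact smooth ball quotients exist in every dimension [B]. Their total Chern class is $(1-x)^{n+1}$, where $x$ is a positive multiple of $[\omega]$. So $c_1=-(n+1)x$ and $p_1=(n+1)x^2$.

(2) Suppose $H\ne\emptyset$. Since $b_2(M)=1$ and $H$ is symplectic, $H$ is dual to $\kappa[\omega]$ for some $\kappa>0$. Put $H_0=M$, and let $H_{j+1}$ be the hyperbolic manifold of the fibration on $H_j$.

For $j\ge1$, $H_{j+1}$ is the double point manifold of the immersion $H_j\to H_{j-1}$. By the double point formula [He], its dual class in $H_j$ is the pullback of the dual class of $H_j$, minus the normal Euler class. The latter is zero. So $H_{j+1}$ is dual in $H_j$ to the pullback of $\kappa[\omega]$.

In particular every component of the four-manifold $H_{n-2}$ has a hyperbolic point. Theorem 1 gives
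$$\kappa^{n-2}\int_Mp_1\,\omega^{n-2}=3\sigma(H_{n-2})\le0,$$
which is a contradiction.

For the examples, let $x$ be the hyperplane class. Then $p_1=(n+1)x^2$ on $\mathbb{CP}^n$, and $p_1=(n+2-d^2)x^2$ on a hypersurface of degree $d$. The hypersurface has $b_2=1$ for $n\ge3$ by the Lefschetz theorem. ∎
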